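# Universal tail of the Wigner time delay distribution for wires of arbitrary width and disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The universal distribution of the time delay in one dimension is a weak disorder result. We prove that its tail needs no such restriction. For the Anderson model on a semi-infinite strip of any width, at any disorder strength and for any contact, the delay exceeds a large value $t$ with probability $\pi\nu/(\gamma t)$ to leading order. Here $\nu$ is the density of states per unit length and $\gamma$ the smallest positive Lyapunov exponent. For finite samples, one formula gives the algebraic tail, its log-normal cutoff and the crossover between them. For white noise and delta impurities on the line, we obtain an exact representation of the whole limit distribution and the same tail. This tail persists at low energy, where an exponential decay had been predicted.

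---

A wave reflected by a disordered medium returns after a delay which varies strongly from sample to sample. Its standard measure is the Wigner time $\tau=-i\,\partial_E\ln\det S$ [1], whose statistics are reviewed in [2]. For chaotic cavities they follow from random matrix theory [3]. Localisation leads to a different law. Texier and Comtet [4] showed that a semi-infinite one-dimensional potential, at energy $E=k^2$, gives

$$\mathrm{Prob}(\tau>t)=1-e^{-1/(2k\gamma t)}.\tag{1}$$

Their derivation averages over a fast phase and therefore needs weak disorder. Later explicit distributions have a similar restriction, whether for isotropic multichannel wires [5], the sigma model [6], or finite samples with a non-ideal contact [7]. At strong disorder, the exponent of the tail is supported by resonance arguments and simulations [8].

The closest earlier result is due to Kunz and Shapiro [9]. For a single semi-infinite chain weakly coupled to a lead, they found that narrow resonances of width $\Gamma$ have density $\nu/(2\gamma\Gamma)$ at any disorder. Gurevich and Shapiro [10] related this density to the joint law of $\tau$ and the reflection phase, at one value of the phase. Together, these works anticipate the amplitude found below in the case of one semi-infinite chain. Ref. [10] also treats the finite size cutoff in the limits of weak and strong disorder, and Klopp [11] has studied the resonances of a single chain rigorously.

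In this letter we establish the law

$$t\,\mathrm{Prob}(\tau>t)=\Big[\frac{\pi\nu}{\gamma}+o(1)\Big]\,\Phi\Big(\frac{2\gamma L-\ln t}{2\sigma\sqrt L}\Big),\qquad t\to\infty .\tag{2}$$

Here $L$ is the sample length, $\Phi$ the standard normal distribution function, and $\sigma^2/L$ the asymptotic variance of the finite size Lyapunov exponent. We first treat continuum models with $L=\infty$, where $\Phi=1$. We then prove our main result, which is (2) for lattice strips of any width.

Consider $-\psi''+V\psi=E\psi$ on the half line, with $E=k^2>0$, $\psi(0)=0$ and $V=0$ beyond $L$. Inside the sample,

$$V(x)=V_0+\sqrt D\,W'(x)+\sum_j v_j\,\delta(x-x_j).\tag{3}$$

$W$ is a Wiener process, the $x_j$ are Poisson points of density $\rho$, and the weights $v_j\neq0$ are bounded and identically distributed. All these are independent. We assume either $D>0$, or $\rho>0$ and $E>V_0$. Smith's formula [1,4] reads

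$$\tau=\tau_D-\frac{\sin\delta}{2k^2},\qquad \tau_D=\frac{2k\int_0^L\psi^2}{k^2\psi(L)^2+\psi'(L)^2},\tag{4}$$

where $\delta$ is the reflection phase.

Three classical facts will be used [12]. The density of nodes of $\psi$ is the integrated density of states $\mathcal N(E)$, which is positive and continuous. The vector $(\psi,\psi')$ grows almost surely at a rate $\gamma>0$. The stationary density $f$ of $z=\psi'/\psi$ obeys

$$\frac D2f'+(z^2+E-V_0)f=\mathcal N+\rho\Big\langle\int_{z-v}^zf\Big\rangle_v .$$

The right side is at most $\mathcal N+\rho$. Hence $f$ is bounded, locally uniformly in $E$. This is immediate for $D=0$, and follows for $D>0$ by integrating the inequality from $-\infty$.

We cut the wave function at its nodes. Extend (3) to the whole line, and let $u_a$ be the solution with $u_a(a)=0$ and $u_a'(a)=1$. Let $F(a)$ be its next node, and call the piece between $a$ and $F(a)$ an arch. Set

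$$\ell=F(a)-a,\qquad A=u_a'(F(a))^{-2},\qquad B=A\int_a^{F(a)}u_a^2,$$

$$J_a(x)=\frac{2k}{k^2u_a(x)^2+u_a'(x)^2},\qquad b_a(x)=\int_a^xu_a^2 .$$

Averages refer to $a=0$ unless stated otherwise.

By the strong Markov property, successive arches of $\psi$ are independent and identically distributed, so $\langle\ell\rangle=1/\mathcal N$. The supports of $\ell$ and $\ln A$ contain intervals, as one sees by moving a single impurity along the arch or by deforming $W$. At the $n$th node $a_n$, put $Y_n=\psi'(a_n)^{-2}\int_0^{a_n}\psi^2$. Then

$$Y_n=A_nY_{n-1}+B_n,\qquad \tau_D=J_{a_n}(L)\,[Y_n+b_{a_n}(L)]\quad(a_n\le L<a_{n+1}).\tag{5}$$

This is a Kesten recursion [13], the known discrete analogue of the exponential functional used in [4] (see [14]). Here it is exact, and translation invariance fixes the averages that control its tail.

Write two real solutions of unit Wronskian as $r\cos\Theta$ and $r\sin\Theta$. Then $\Theta'=r^{-2}$ and

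$$u_a(x)=r(a)r(x)\sin[\Theta(x)-\Theta(a)].\tag{6}$$

Thus $\Theta(F(a))=\Theta(a)+\pi$, and $F$ is an increasing bijection of the line with $F'=A$. For $\chi\ge0$ and any probability density $w$, stationarity gives

$$\langle A\chi(A)\rangle=\Big\langle\int w(F(a))\,\chi(A(a))\,dF(a)\Big\rangle=\big\langle\chi\big(A(F^{-1}(0))\big)\big\rangle=\langle\chi(1/A)\rangle .$$

The last equality holds because reflection preserves the law of $V$ and turns $A$ into $1/A$.

Moreover $n^{-1}\sum_{i\le n}\ln A_i$ tends almost surely to $-2\gamma/\mathcal N$. By the converse of the strong law of large numbers, $\ln A$ is integrable with this mean. Therefore $A\ln A$ is integrable, and

$$\langle A\rangle=1,\qquad\langle A\ln A\rangle=2\gamma/\mathcal N .\tag{7}$$

Next, label the arches which cover the origin by $z=u_a'(0)/u_a(0)\in\mathbb R$. Define $\mu_-(z)=u_a(0)^2$ and $\mu_+(z)=A\,u_a(0)^2$. At fixed $z$, these depend only on the potential to the left and to the right of the origin, respectively. Equation (6) gives $da=\mu_-dz$. For any $K(a,x)\ge0$ which is covariant under translations, shifting $x$ to the origin yields

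$$\Big\langle\int_0^\ell K(0,x)\,dx\Big\rangle=\int dz\,\langle\mu_-(z)\,K(a(z),0)\rangle .\tag{8}$$

Taking for $K$ a function of $u_a'(x)/u_a(x)$ shows that $f(z)=\mathcal N\langle\mu_-(z)\rangle$. By reflection, $f(-z)=\mathcal N\langle\mu_+(z)\rangle$. The choice $K=Au_a(x)^2$ then gives

$$\langle B\rangle=\mathcal N^{-2}\int f(z)f(-z)\,dz=\nu/\mathcal N^2 .\tag{9}$$

The second equality is Halperin's formula [12], and it holds at every energy considered. Indeed $\mu_-$ and $\int\langle\mu_-\rangle dz=1/\mathcal N$ are continuous in $E$, so $f$ is continuous in $L^1$ by Scheffé's lemma. Since $f$ is bounded, $\langle B\rangle$ is continuous. The Wronskian identity for $\partial_Eu_a$ gives $B=-\partial_E\ell$. Hence $\nu=\mathcal N'$ exists and equals $\mathcal N^2\langle B\rangle>0$.

Finally $J_a(0)\,da=2k\,dz/(k^2+z^2)$. The integral of $J_a(x)$ over the arches covering a given $x$ is therefore $2\pi$, and (8) gives

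$$\Big\langle\int_0^\ell J_0\,dx\Big\rangle=2\pi,\qquad\Big\langle\int_0^\ell J_0b_0\,dx\Big\rangle\le\frac{2\pi\sup f}{\mathcal N^2}.\tag{10}$$

For the inequality, take $K=u_a(x)^2\int_x^{F(a)}J_a$. At fixed $z$, $K(a,0)$ is independent of $\mu_-$, whose mean is at most $\sup f/\mathcal N$. What remains is $\int K\,dz=\int_{F^{-1}(0)}^0da\int_0^{F(a)}J_a\le2\pi F(0)$.

Two results follow, with no condition on the strength of the disorder.

(*i*) *As $L\to\infty$, $\tau$ and $\tau_D$ have limit distributions, and*

$$\mathrm{Prob}(\tau_D>t)=\mathcal N\Big\langle\int_0^\ell dx\;\mathbf 1\{J_0(x)[Y+b_0(x)]>t\}\Big\rangle,\tag{11}$$

*where $Y=\sum_{i\ge1}A_1\cdots A_{i-1}B_i$ is independent of the arch on $[0,\ell]$.*

Since $\ell$ is non-lattice, the renewal theorem applies to the arches seen from $x=L$. The incomplete one, which also determines $\delta$, acquires the law $\mathcal N\langle\int_0^\ell dx\cdots\rangle$. Any fixed number of preceding arches become independent copies of the basic arch.

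The remaining arches are negligible uniformly in $L$. An interval of length $\ell$ contains at most $C(1+\ell)$ nodes on average. The contribution to $Y_n$ of the $i$th arch counted from the contact therefore has a moment of order $1/2$ bounded by $C\langle B^{1/2}\rangle\langle A^{1/2}\rangle^{i-1}$. This is summable, because $\langle A^{1/2}\rangle<1$ by (7) and Jensen's inequality.

(*ii*) *The limit distribution satisfies $t\,\mathrm{Prob}(\tau>t)\to\pi\nu/\gamma$.*

The Kesten–Goldie theorem [13] concerns positive $A,B$ with $\langle A\rangle=1$, $\ln A$ non-arithmetic, and $A\ln A$ and $B$ integrable. It states that $t\,\mathrm{Prob}(Y>t)\to\langle B\rangle/\langle A\ln A\rangle$. By (7) and (9) this limit is $\nu/(2\gamma\mathcal N)$. Dominated convergence in (11) then gives the tail amplitude of $J_0Y$:

$$\mathcal N\cdot2\pi\cdot\frac{\nu}{2\gamma\mathcal N}=\frac{\pi\nu}{\gamma}.$$

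The terms $J_0b_0$ and $\sin\delta/2k^2$ have finite means. Their tails are $o(1/t)$ and do not change the amplitude. At weak disorder $\nu\simeq1/(2\pi k)$, and we recover the tail of (1).

We now turn to wires of finite length and arbitrary width $N$, where there are no nodes to cut at. The sites are $x=(n,j)$ with $1\le n\le L$ and $1\le j\le N$, and

$$(H\psi)_n=-\psi_{n+1}-\psi_{n-1}+H_n\psi_n,\qquad\psi_0=\psi_{L+1}=0 .$$

The $N\times N$ matrix $H_n$ has entries $-1$ between neighbours and the potentials $v_x$ on its diagonal. These are independent, with a common density $p$ of compact support and bounded variation. A box distribution of any width qualifies.

The lead consists of finitely many clean chains of dispersion $E=\epsilon_a-2\cos k_a$, coupled to the first slice through arbitrary real vectors $w_a\ne0$. A clean strip is a special case. We require that $E$ is not a channel threshold and that at least one channel is open, $0<k_a<\pi$.

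Eliminating the lead gives $G=(H-Z-E)^{-1}$, with $Z=\sum_ae^{ik_a}w_aw_a^T$. Since $\det(-S)=\det G/\det\bar G$,

$$\tau=\tau_D+2\,\mathrm{Im\,Tr}(G\,\partial_EZ),\qquad\tau_D=2\sum_x\mathrm{Im}\,G_{xx},\qquad\mathrm{Im}\,G_{xx}=\sum_{a\ \rm open}\sin k_a\,|(Gw_a)_x|^2.\tag{12}$$

The density of states is $\nu=\lim_{\varepsilon\downarrow0}\pi^{-1}\sum_j\langle\mathrm{Im}(H-E-i\varepsilon)^{-1}_{xx}\rangle$, summed over one slice of the infinite strip. The proof will show that this limit exists. Our main result is the following.

(*iii*) *Fix $N$, $p$, $E$ and the contact. Then (2) holds as $t\to\infty$, for any $L=L(t)$ such that $\max(\ln t-2\gamma L,0)=o(L^{2/3})$. It also holds for $L=\infty$, with $\Phi=1$.*

The proof uses known properties of the symplectic matrices

$$T_n=\begin{pmatrix}H_n-E&-1\\1&0\end{pmatrix},\qquad g_n=T_n\cdots T_1 .$$

The possible values of $T_n$ generate a Zariski dense subgroup of $\mathrm{Sp}(2N,\mathbb R)$ at every $E$ [15]. This has the three consequences listed next [16]. Throughout, the positive constants $C$ and $c$ are independent of the sites, $L$ and $t$.

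(a) The Lyapunov exponents satisfy $\gamma_1>\dots>\gamma_N=\gamma>0$. For each $\varepsilon>0$, the singular values obey $\mathrm{Prob}(|\ln s_i(g_n)-n\gamma_i|>\varepsilon n)\le Ce^{-cn}$. Recall that $s_{N+1}=1/s_N$.

(b) For $q\le N$, let $\mathcal P_q\subset\wedge^q\mathbb R^{2N}$ be the span of the $q$-vectors of isotropic subspaces. On this space $\|g_n\|=s_1\cdots s_q$. For each $\varepsilon>0$, all $m\le n$ and all unit $\alpha,\beta\in\mathcal P_q$,

$$\mathrm{Prob}\big(|\alpha\cdot g_n\beta|\le e^{-\varepsilon m}\|g_n\|\big)\le Ce^{-cm}.$$

This extends to complex isotropic $\beta$, whose real and imaginary parts lie in $\mathcal P_q$.

(c) For an isotropic flag $\xi$ with unit $q$-vectors $\xi_q$, define the additive cocycle $\kappa(g,\xi)=\ln(\|g\xi_N\|/\|g\xi_{N-1}\|)$. On Hölder functions of small exponent, the operator

$$\mathcal L_z\varphi(\xi)=\big\langle e^{z[\kappa(T,\xi)-\gamma]}\varphi(T\xi)\big\rangle$$

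is analytic in $z$. Near $z=0$ we have $\mathcal L_z^n=\lambda(z)^n\Pi_z+O(e^{-cn})$, where $\Pi_z$ is a projection and $\ln\lambda(z)=\sigma^2z^2/2+O(z^3)$. This defines $\sigma$, which is positive. For imaginary $z\ne0$ the spectral radius is less than one.

The first step is an exact formula, obtained by averaging over one potential at a time as in Wegner's estimate [17]. Let $G^x$ be the Green function with site $x$ deleted. Then

$$G=G^x+\frac{\phi\phi^T}{v_x-\Sigma},\qquad\phi(y)=\frac{G_{yx}}{G_{xx}},$$

where $\phi$ and the self-energy $\Sigma$ do not depend on $v_x$. Put $I=\sum_y\phi(y)^2$ and $\tau^x=2\,\mathrm{Im\,Tr}\,G^x$. By (12),

$$\eta:=\mathrm{Im}\,\Sigma=\sum_{a\ \rm open}\sin k_a\,|w_a\cdot\phi_1|^2,$$

where $\phi_1$ is the restriction of $\phi$ to the first slice. The third step will show that $\eta>0$ almost surely.

Let $\Lambda=\frac12\ln t$ and $h(u)=e^{-2u}\mathbf 1_{u>0}$. Then $t\,\mathrm{Prob}(\tau_D>t)=\langle\tau_D\,h(\frac12\ln\tau_D-\Lambda)\rangle$. Expand the factor $\tau_D$ over sites, and in the term $x$ substitute $v_x=\mathrm{Re}\,\Sigma+\eta\zeta$. Since $\mathrm{Im}\,G_{xx}\,dv_x=d\zeta/(1+\zeta^2)$, we get

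$$t\,\mathrm{Prob}(\tau_D>t)=2\pi\sum_x\big\langle p(\mathrm{Re}\,\Sigma+\eta\zeta)\,h(\tfrac12\ln\hat\tau_x-\Lambda)\big\rangle,\qquad\hat\tau_x=\tau^x+\frac2\eta\,\mathrm{Im}\frac{I}{\zeta-i}.\tag{13}$$

Here $\zeta$ is an independent standard Cauchy variable.

The second step gives rough bounds by the fractional moment method [18]. Call a random variable $X$ *tame* if $\langle|X|^b\rangle\le C$ for some fixed $b>0$, uniformly in the sites and in $L$. Finite sums and products of tame variables are tame, and so are series of uniformly tame terms with exponentially decreasing coefficients.

Any diagonal Green function has the form $1/(v_y-\text{const})$, so its moment of order $1/2$ is bounded. Off-diagonal elements are then tame, because $G_{xy}^2=G_{xx}(G_{yy}-G^x_{yy})$. This applies to any subset of sites, and also at complex energy. The Schur complement formula shows that $\Sigma$ is tame.

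For $n$ isolated slices, the block of the Green function joining the two ends is $U^{-1}$, where $U$ is the upper left block of $g_n$. Its cofactors are at most $s_1\cdots s_{N-1}$, and $\det U$ is a coefficient covered by (b). With (a), this gives $\|U^{-1}\|\le e^{-\gamma n/2}$ except with probability $Ce^{-cn}$. Since $U^{-1}$ is tame, the Cauchy–Schwarz inequality shows that $e^{cn}U^{-1}$ is tame.

In the open sample, a block $G(n_1,n_2)$ is the product of two tame diagonal blocks and the matrix $U^{-1}$ of the slices in between. Hence

$$e^{c|x-y|}\,G_{xy}\ \text{ is tame.}\tag{14}$$

It follows that $e^{c|x-y|}\phi(y)$, $I$ and $\tau_D$ are tame. So is $\tau^x=\tau_D-2\,\mathrm{Im}(G_{xx}I)$.

The third step removes the sites near the contact. From now on $x=(n+1,j)$. Choose an open channel $a$ and a site $o$ with $w_a(o)\ne0$, taking $o=x$ if possible. Integrate out the slices beyond $n+3$. Cramer's rule gives $(Gw_a)_x=Q/Q_0$, where $C^{-n}Q_0$ is tame and $Q$ is affine in each remaining potential.

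Join $o$ to $x$ by a shortest path which meets no other site of the first slice. Differentiate $Q$ once with respect to each potential off this path. The result is $w_a(o)$ times the $(o,x)$ cofactor of the matrix restricted to the path. This cofactor is $\pm1$, unless $o$ and $x$ are distinct sites of the first slice. In that case it is a fixed non-zero polynomial, again affine in each potential.

Repeated use of $\langle|c_1v+c_2|^{-1/2}\rangle\le C|c_1|^{-1/2}$ now gives $\langle|Q|^{-1/2}\rangle\le C^{n+1}$. Since $\eta\ge\sin k_a\,|(Gw_a)_x/G_{xx}|^2$, we have $\eta>0$ almost surely, and

$$C^{-n}/\eta\ \text{ is tame.}\tag{15}$$

So is $C^{-n}\hat\tau_x$. By Markov's inequality, for $\varepsilon_0$ small enough the sites with $n\le\varepsilon_0\Lambda$ contribute $O(e^{-c\Lambda})$ to (13).

The fourth step reduces $\ln\hat\tau_x$ to the cocycle $\kappa$ for the other sites. Put $m=\lfloor n^{1/3}\rfloor$. Call an event *rare* if its probability is at most $Ce^{-cm}$. Call a variable *outer* if it does not depend on the slices $m+1,\dots,n-m$. A tame variable exceeds $e^{\varepsilon m}$ only on a rare event.

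Let $G^+$ be the first diagonal block of the Green function of the slices beyond $n+1$, or zero if there are none. It is real and symmetric. Introduce linear forms in $(\phi_{n+1},\phi_n)$:

$$f_0=\phi(x),\qquad f_i=\big[(H_{n+1}-E-G^+)\phi_{n+1}-\phi_n\big]_i\quad(1\le i\le N).$$

The vector $\phi$ is determined by $(\phi_{n+1},\phi_n)=g_n(\phi_1,Z\phi_1)$, together with $f_0=1$ and $f_i=0$ for $i\ne0,j$. It then satisfies $f_j=v_x-\Sigma$.

Let $\alpha=\wedge_{i\ne0,j}f_i$. Let $\beta$ be the $N$-vector of the graph of $Z$, and $\beta_a$ its contraction with $(w_a,0)$. Cramer's rule gives

$$w_a\cdot\phi_1=\frac{\alpha\cdot g_n\beta_a}{(f_0\wedge\alpha)\cdot g_n\beta},\qquad v_x-\Sigma=\frac{(f_j\wedge\alpha)\cdot g_n\beta}{(f_0\wedge\alpha)\cdot g_n\beta}.\tag{16}$$

All these multivectors are independent of $g_n$. They are isotropic, because $Z$ and $G^+$ are symmetric. The norms of $\alpha$, $f_0\wedge\alpha$ and $f_j\wedge\alpha$ are tame, and at least one since each has a coordinate $\pm1$. Thus (b) applies to every coefficient in (16). In particular, setting $v_x$ equal to any fixed $v$ gives, for each $\varepsilon>0$ and every $m'\le n$,

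$$\sup_v\,\mathrm{Prob}\big(|\Sigma-v|\le e^{-\varepsilon m'}\big)\le Ce^{-cm'}.\tag{17}$$

Now write $g_n=g_+g_0g_-$, where $g_-$ and $g_+$ contain the first and the last $m$ factors. Work on $\mathcal P_q$ with $q=N-1$ or $N$, and discard rare events. By the gaps in (a), each $g_\pm/\|g_\pm\|$ is within $e^{-c_0m}$ of a rank one matrix $u_\pm\tilde u_\pm^T$ made of unit vectors. By (b) and independence, $|\tilde u_+\cdot g_0u_-|\ge e^{-c_0m/2}\|g_0\|$. Therefore

$$g_n/\|g_n\|=\pm\,u_+\tilde u_-^T+O(e^{-c_0m/2}).$$

Apply (b) again with $\varepsilon<c_0/2$. Each coefficient in (16) then equals $\pm\|g_n\|$ times an outer factor of modulus $e^{O(m)}$, up to a relative error $O(e^{-cm})$. The same holds for $\|g_n\xi_q\|$, where $\xi$ is a fixed flag. Up to this error, $\eta$ is thus $e^{-2\kappa(g_n,\xi)}$ times an outer factor $e^{O(m)}$. By (a), it is also less than $e^{-\gamma n}$.

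Let $\tilde\Sigma$ and $\tilde I$ be the analogues of $\Sigma$ and $I$ for the isolated slices $n-m+1,\dots,L$. They are real and outer, and $\tilde I\ge1$. The resolvent identity across the cut, with (14), shows that $e^{cm}(\Sigma-\tilde\Sigma)$ and $e^{cm}(I-\tilde I)$ are tame. Since $\zeta$ and $\tau^x$ are tame as well, outside a rare event

$$\hat\tau_x=\frac{2\tilde I\,[1+O(e^{-cm})]}{\eta\,(1+\zeta^2)},\qquad\tfrac12\ln\hat\tau_x=X+O(e^{-cm}),\qquad X=\kappa(g_n,\xi)+R .\tag{18}$$

Here $R$ is outer, and after truncation $|R|\le Cm$ everywhere.

We may also replace the weight in (13) by the outer variable $P=p(\tilde\Sigma)$. Outside a rare event, the difference is at most $\int\mathbf 1\{|\Sigma-v|\le Ce^{-cm}\}\,|dp(v)|$. By (17), its mean is $O(e^{-cm})$.

The mean of $P$ gives the density of states. The resolvent identity and (14) show that $\Sigma$ and $\tilde\Sigma$ have a common limit in probability $\Sigma_\infty$ as both ends recede from $x$. By (17) this limit has no atoms, so $\langle P\rangle\to\langle p(\Sigma_\infty)\rangle$.

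The same identity compares the infinite strip at $E+i\varepsilon$ with a box of half-length $m$ at $E$. Their self-energies differ by $\varepsilon+e^{-cm}$ times a tame variable, so $\Sigma(E+i\varepsilon)\to\Sigma_\infty$ in probability. Since $\pi^{-1}\langle\mathrm{Im}\,G_{xx}\rangle=\langle p(\mathrm{Re}\,\Sigma+\zeta\,\mathrm{Im}\,\Sigma)\rangle$, the limit defining $\nu$ exists, and

$$\sum_j\langle P\rangle\to\nu\qquad(n\to\infty,\ L-n\to\infty).\tag{19}$$

The fifth step is a local limit theorem for $X$ with the weight $P$, for which we adapt the transfer operator method [16,19]. Let $z=\theta+i\omega$, with $|\theta|\le n^{-1/3}$ and $\omega$ in a fixed bounded interval. Averaging first over the middle slices gives

$$\chi(z):=\langle Pe^{z(X-\gamma n)}\rangle=\Big\langle P\,e^{z[R+\kappa(g_-,\xi)-2\gamma m]}\,\big(\mathcal L_z^{\,n-2m}\varphi_z\big)(g_-\xi)\Big\rangle,$$

where $\varphi_z=e^{z\kappa(g_+,\cdot)}$ has Hölder norm at most $C^m$. For $\omega$ away from zero, (c) and continuity in $z$ give $\chi=O(e^{-cn})$.

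For small $\omega$, let $l$ be a large fixed multiple of $m$. Applying (c) to the powers $l$ and $n-2m$, we obtain

$$\mathcal L_z^{\,n-2m}\varphi_z=\lambda(z)^{n-2m-l}\big[\mathcal L_z^{\,l}\varphi_z+O(e^{-m})\big]+O(e^{-cn}).$$

The function $\mathcal L_z^{\,l}\varphi_z$ is an average of exponentials $e^{zy}$ with real $y=O(m)$. It is therefore bounded, and equal to $1+O(|z|m)$. The same is true of the exponential prefactor in $\chi$. Consequently

$$|\chi(z)|\le Ce^{n\sigma^2\theta^2/2-cn\omega^2},\qquad\chi(z)=e^{n\sigma^2z^2/2}\,[\langle P\rangle+o(1)]\ \text{ if }z=o(n^{-1/3}).\tag{20}$$

Put $d=\Lambda-\gamma n$. For an integrable function $h_0$ whose Fourier transform has compact support,

$$\big\langle P\,e^{\theta(X-\Lambda)}h_0(X-\Lambda)\big\rangle=\int\frac{d\omega}{2\pi}\,\hat h_0(\omega)\,e^{-zd}\,\chi(z).$$

A truncated exponential can be squeezed between two such functions whose integrals are arbitrarily close. We apply this to $e^{-\theta u}h(u)$, which for large $n$ lies between $e^{-\varepsilon u}h(u)$ and $e^{\varepsilon u}h(u)$.

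Choose $\theta=d/(\sigma^2n)$ when $|d|\le\sigma^2n^{2/3}$. Otherwise choose $\theta=n^{-1/3}\,\mathrm{sign}\,d$. With $\Gamma_n=(2\pi\sigma^2n)^{-1/2}e^{-d^2/2\sigma^2n}$, (20) and dominated convergence give

$$\begin{aligned}\langle P\,h(X-\Lambda)\rangle&\le C\,\Gamma_n+Ce^{-cm}&&\text{for all }d,\\ \langle P\,h(X-\Lambda)\rangle&=\tfrac12\,[\langle P\rangle+o(1)]\,\Gamma_n&&\text{for }d=o(n^{2/3}).\end{aligned}\tag{21}$$

The error $O(e^{-cm})$ in (18) does not affect these estimates. Indeed $|u'-u|\le\varepsilon$ implies $e^{-4\varepsilon}h(u-\varepsilon)\le h(u')\le e^{4\varepsilon}h(u+\varepsilon)$.

The last step is the sum over slices. Let $y_n=(\gamma n-\Lambda)/(\sigma\sqrt n)$. Under the hypothesis of (*iii*), all but a vanishing fraction of $\sum_{n<L}\Gamma_n$ comes from slices with $d=o(n^{2/3})$. For these, $y_{n+1}-y_n\sim\gamma/(\sigma\sqrt n)$ and $\Gamma_{n+1}\sim\Gamma_n$. The sum is thus a Riemann sum equivalent to $\Phi(y_L)/\gamma$, and any fixed number of slices next to the wall is negligible.

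The errors from rare events, from replacing the weight and from sites near the contact add up to $O(e^{-c\Lambda^{1/3}})$. This is negligible, since $\Phi(y_L)\ge e^{-o(\Lambda^{1/3})}$. Combining (13), (19) and (21), we find

$$t\,\mathrm{Prob}(\tau_D>t)=[\pi\nu+o(1)]\,\Phi(y_L)/\gamma .$$

To pass from $\tau_D$ to $\tau$, note that unitarity bounds $w_a\cdot Gw_a$ for an open channel, while $\partial_Ee^{ik_a}$ is real for a closed one. Hence $|\tau-\tau_D|\le C(1+\sum\mathrm{Im}\,G_{xx})$, with the sum over the first slice. For these sites, averaging over $v_x$ and using (15) gives

$$\mathrm{Prob}(\mathrm{Im}\,G_{xx}>u)\le Cu^{-1}\,\mathrm{Prob}(\eta<1/u)\le Cu^{-1-c}.$$

This is negligible at $u=\varepsilon t$. Also, $\Phi(y_L)$ changes by a factor $1+o(1)$ when $t$ is multiplied by a constant. Letting $\varepsilon\to0$ gives (2) for $\tau$.

Finally, (14) and the resolvent identity show that $\tau$ converges in probability as $L\to\infty$. The case $L=\infty$ follows by letting $L(t)$ grow fast enough. This completes the proof of (*iii*).

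Formula (13) is an exact version of the resonance picture proposed in [4], and it explains the universality. The logarithm of a resonant lifetime performs a random walk with drift $2\gamma$ as the resonant site moves away from the lead. Summed over sites, its distribution is flat, with density $1/(2\gamma)$ per row of the strip. The contact, the faster decaying modes and the shape of the localised state only shift this flat distribution. They therefore drop out, and so does the number of open channels.

The algebraic tail ends when the walk reaches the wall, at $\ln t\simeq2\gamma L$. For $\nu>0$ and $\sqrt L\ll\ln t-2\gamma L\ll L^{2/3}$, equation (2) becomes

$$\mathrm{Prob}(\tau>t)\sim\frac{\nu\sigma\sqrt{2\pi L}}{\gamma\,t\,(\ln t-2\gamma L)}\,\exp\Big[-\frac{(\ln t-2\gamma L)^2}{8\sigma^2L}\Big].$$

This is a log-normal tail with its prefactor. For a single weakly disordered channel $\sigma^2\simeq\gamma$, and the coefficient of $\ln^2t$ is the one suggested in [4].

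We end with the continuum models at low energy. For pure white noise, let $M=\mathrm{Ai}^2+\mathrm{Bi}^2$, evaluated at $-(2/D)^{2/3}(E-V_0)$. The known expressions $\mathcal N=(D/2)^{1/3}/(\pi^2M)$ and $\gamma=(D/2)^{1/3}M'/(2M)$ [12,20] turn (*ii*) into

$$\lim_{t\to\infty}t\,\mathrm{Prob}(\tau>t)=\frac{4\pi\mathcal N}{D}=\frac{2\,(2/D)^{2/3}}{\pi M},$$

valid at every $E>0$.

For delta impurities with $k\ll\rho\ll v$, Ref. [4] predicted an exponential tail and found it in simulations. Since (9) gives $\nu>0$, that behaviour can hold only over an intermediate range of delays. The algebraic tail which follows it carries the Lifshitz factor $e^{-\pi\rho/k}$ of the density of states [12], which is about $10^{-14}$ for the parameters simulated there.

We claim universality only for the tail: the body of the distribution, given by (11) in the continuum, depends on the model. Our proofs require uncorrelated disorder, and the finite size formula is proved only on the lattice.

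**References**

[1] E. P. Wigner, Phys. Rev. **98**, 145 (1955); F. T. Smith, Phys. Rev. **118**, 349 (1960).

[2] C. Texier, Physica E **82**, 16 (2016).

[3] P. W. Brouwer, K. M. Frahm and C. W. J. Beenakker, Phys. Rev. Lett. **78**, 4737 (1997).

[4] C. Texier and A. Comtet, Phys. Rev. Lett. **82**, 4220 (1999).

[5] C. W. J. Beenakker and P. W. Brouwer, Physica E **9**, 463 (2001); A. Grabsch and C. Texier, arXiv:2002.12077.

[6] A. Ossipov and Y. V. Fyodorov, Phys. Rev. B **71**, 125133 (2005).

[7] Y. V. Fyodorov, arXiv:2608.15562.

[8] C. J. Bolton-Heaton *et al.*, Phys. Rev. B **60**, 10569 (1999); A. Ossipov, T. Kottos and T. Geisel, Phys. Rev. B **61**, 11411 (2000).

[9] H. Kunz and B. Shapiro, Phys. Rev. B **77**, 054203 (2008).

[10] E. Gurevich and B. Shapiro, Lith. J. Phys. **52**, 115 (2012), arXiv:1204.0441.

[11] F. Klopp, Anal. PDE **9**, 259 (2016).

[12] H. L. Frisch and S. P. Lloyd, Phys. Rev. **120**, 1175 (1960); B. I. Halperin, Phys. Rev. **139**, A104 (1965); I. M. Lifshits, S. A. Gredeskul and L. A. Pastur, *Introduction to the Theory of Disordered Systems* (Wiley, 1988).

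[13] H. Kesten, Acta Math. **131**, 207 (1973); C. M. Goldie, Ann. Appl. Probab. **1**, 126 (1991), Theorem 4.1.

[14] T. Gautié, J.-P. Bouchaud and P. Le Doussal, arXiv:2101.08082.

[15] I. Ya. Goldsheid and G. A. Margulis, Russ. Math. Surveys **44**(5), 11 (1989).

[16] Y. Benoist and J.-F. Quint, *Random Walks on Reductive Groups* (Springer, 2016), Parts III and IV. Our $\kappa$ is the last component of their Iwasawa cocycle.

[17] F. Wegner, Z. Phys. B **44**, 9 (1981).

[18] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[19] H. Xiao, I. Grama and Q. Liu, J. Eur. Math. Soc. **24**, 2691 (2022).

[20] B. Derrida and E. Gardner, J. Physique **45**, 1283 (1984).
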